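\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newtheorem*{Cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\emph{Step~#1:}}
\renewcommand{\phi}{\varphi}

\title[The Component Theorem for fusion systems]{Centralizers of components and the Component Theorem for fusion systems}
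\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aschbacher's Component Theorem reduces the study of finite groups of component type to groups with a standard component. We prove this theorem for arbitrary saturated $2$-fusion systems. A maximal component of a local subsystem is standard, unless its Sylow group is quaternion or the ambient system has two components isomorphic to it. In particular, outside these cases it has a saturated normalizer and a tightly embedded centralizer. The lack of such centralizers has been the obstacle to a general version of the theorem. Our construction of them works at every prime.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{The Component Theorem}
A quasisimple subgroup of a finite group is \emph{standard} if its centralizer is tightly embedded, it has the same normalizer as its centralizer, and it commutes with none of its conjugates. The Component Theorem of Aschbacher \cite{A75}, see also \cite{Gilman,Solomon}, says that a suitably maximal component of an involution centralizer is standard, apart from a short list of exceptions. The classification of the simple groups of component type starts from this result.

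Aschbacher's program \cite{A19} seeks to carry out this part of the classification inside saturated $2$-fusion systems. There even the statement of the theorem is a problem, because a component of an involution centralizer need not have a centralizer in the ambient system in any known sense. Henke \cite[Introduction]{Hen21} names this as the reason why a fully general Component Theorem has seemed out of reach, and she asks whether suitable centralizers exist nevertheless. We construct these centralizers and prove the theorem.

\smallskip
\textbf{Throughout, $\F$ is a saturated fusion system over a finite $p$-group $S$.} Maps are written on the right. We write $T_\K$ for the Sylow group of a subsystem $\K$, and $X^\#=X\setminus\{1\}$. ``Quaternion'' includes generalized quaternion.

\subsection*{Local components}
We never consider a component by itself, but only together with a $p$-subgroup which exhibits it as a component.

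\begin{Defn}
For a subsystem $\K$ over $T$ set $\X(\K):=\{X\leq C_S(T)\colon \K\subseteq C_\F(X)\}$.
\begin{itemize}
\item A pair $(X,\K)$ with $X\in\X(\K)$ is a \emph{local component} if there is $\phi\in\Hom_\F(XT,S)$ such that $X\phi$ is fully centralized and $\K^\phi$ is a component of $C_\F(X\phi)$. It is \emph{closed} if $X$ is maximal in $\X(\K)$.
\item On the local components with $X\neq1$, consider the equivalence relation generated by $(X,\K)\sim(X\phi,\K^\phi)$ for $\phi\in\Hom_\F(XT,S)$ and by $(X,\K)\sim(Y,\K)$ for $X\leq Y$. Its equivalence classes are called \emph{classes}.
\item A class $\fC$ is \emph{terminal} if $(X,\K)\in\fC$ and $1\neq Y\leq X$ imply $(Y,\K)\in\fC$.
\item Two closed members $(Q_1,\K_1)$ and $(Q_2,\K_2)$ of a class \emph{commute} if $T_{\K_1}\leq Q_2$ and $T_{\K_2}\leq Q_1$.
\end{itemize}
\end{Defn}

Let $(X,\K)$ be a local component and let $Y\neq 1$ have index $p$ in $X$. By E-balance, up to conjugation $\K$ lies in the product of the $X$-conjugates of a component $\J$ of $C_\F(Y)$, and $\J$ has at least as many morphisms as $\K$ (Lemma~\ref{L:Pump}). The class of $(Y,\J)$ is a \emph{pump-up} of the class of $(X,\K)$. A class is \emph{maximal} if no sequence of pump-ups increases the number of morphisms. By finiteness, every class leads to a maximal one under repeated pumping up.

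\subsection*{Standard components}
Following \cite{A19}, a saturated subsystem $\Q$ over a fully normalized subgroup $Q$ is \emph{tightly embedded} if the following hold.
\begin{itemize}
\item[(T1)] If $1\neq P\leq Q$ is fully $\Q$-normalized, $\alpha\in\Hom_\F(N_S(P),S)$ and $P\alpha$ is fully normalized, then $N_\Q(P)^\alpha\unlhd N_\F(P\alpha)$.
\item[(T2)] Any two $\F$-conjugate subgroups of $Q$ of order $p$ are conjugate under a morphism of $\Q$ composed with an element of $\Aut_\F(Q)$.
\item[(T3)] $\Aut_\F(Q)\leq\Aut(\Q)$.
\end{itemize}

\begin{Defn}
A closed local component $(Q,\K)$ with $Q\neq1$ is \emph{standard} if the following hold.
\begin{itemize}
\item[(S1)] There is a saturated subsystem $\M$ over $N_S(Q)$ such that $\K\unlhd\M$ and $N_\F(X)\subseteq\M$ for all $1\neq X\leq Q$.
\item[(S2)] The centralizer $\Q:=C_\M(\K)$ has Sylow group $Q$ and is tightly embedded in $\F$. It contains every saturated subsystem of $\F$ over a subgroup of $Q$ which centralizes $\K$.
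\item[(S3)] $(Q,\K)$ commutes with no closed member of its class.
\end{itemize}
\end{Defn}

\begin{Th}[Component Theorem]\label{T:A}
Let $p=2$, let $\fC$ be a maximal class and let $(X,\K)\in\fC$. Then one of the following holds.
\begin{itemize}
\item[(a)] $\fC$ contains a standard local component.
\item[(b)] $\F$ has two distinct components isomorphic to $\K$.
\item[(c)] $T_\K$ is quaternion.
\end{itemize}
\end{Th}

\begin{Cor}
Every simple $2$-fusion system of component type has a local component which is standard or has a quaternion Sylow group.
\end{Cor}

Both exceptions occur, (b) in wreath products and (c) in the $2$-fusion system of $PSp_4(q)$ for $q\equiv\pm1\pmod 8$. The normalizers and centralizers come from the next theorem.

\begin{Th}\label{T:B}
Let $p$ be any prime and $\fC$ a terminal class. Let $r$ be the largest size of a set of pairwise commuting closed members of $\fC$. Then there are such a set $\{(Q_i,\K_i)\colon 1\leq i\leq r\}$ and a saturated subsystem $\M$ of $\F$ with the following properties, where $Q:=\bigcap_iQ_i$.
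\begin{itemize}
\item[(a)] The central product $\D:=\K_1*\cdots*\K_r$ is normal in $\M$, and $C_\M(\D)$ has Sylow group $Q$.
\item[(b)] $N_\F(X)\subseteq\M$ whenever $1\neq X\leq Q\prod_{j\neq i}T_{\K_j}$ for some $i$.
\item[(c)] If $r=1$, then $(Q_1,\K_1)$ is standard.
\end{itemize}
\end{Th}

\begin{Th}\label{T:C}
In Theorem~\ref{T:B}, suppose that $p=2$, $r\geq2$ and $T_{\K_1}$ is not quaternion. Then $\M=\F$, so $\K_1,\dots,\K_r$ are components of $\F$.
\end{Th}

\subsection*{Overview and comparison to Aschbacher's approach}
The closest earlier work is \cite{A19}, from which we take pump-ups, the sets $\X(\K)$ and tight embedding. There maximal components are shown to be terminal outside some exceptional situations. A centralizer is constructed, however, only for subsystems that are standard in a stronger sense than ours. That notion requires a \emph{unique} maximal $Q$ for which $(Q,\K)$ is a local component, and it requires $\Aut_\F(T_\K)\leq\Aut(\K)$. These conditions have to be checked separately in applications; see for example \cite{HL}. Centralizers of components of $\F$ itself, and more generally of subnormal subsystems, are treated in \cite{A19,HenNK}.

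We neither assume nor prove the two extra conditions. Instead we choose one maximal $Q$ and build the normalizer around it. This gives Theorem~\ref{T:B}, the main new ingredient, which is proved in Sections~\ref{S:Local} and~\ref{S:Normalizers}. Sections~\ref{S:Maximal} and~\ref{S:Commuting} have counterparts in \cite{A75,A19}. We give new and complete proofs, since we need the statements for our classes. The counting of commutators in Lemma~\ref{L:Rigid} and Section~\ref{S:Commuting} goes back to the treatment of tightly embedded subgroups in \cite{A75}.

\subsection*{Background references}
We use \cite[Part~I]{AKO} freely. The known results on components that we need are collected in Lemmas~\ref{L:Facts} and~\ref{L:Pump}. The classification of finite simple groups is not used.

\section{Some lemmas on fusion systems}

\textbf{Throughout this section let $\H$ be a saturated fusion system over $R$, and let $\K$ be a component of $\H$ over $T$.}

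\subsection{Known properties of components}
For a set $\Omega$ of components put $T_\Omega:=\prod_{\J\in\Omega}T_\J$.

\begin{lemma}\label{L:Facts}
\begin{itemize}
\item[(a)] Every strongly closed abelian subgroup of $\K$ lies in $Z(\K)$. The group $T/Z(\K)$ is non-abelian, and $Z(\K)\leq[T,T]$.
\item[(b)] There is a largest subgroup $C_R(\K)$ of $C_R(T)$ with $\K\subseteq C_\H(C_R(\K))$. Its elements are said to \emph{centralize} $\K$. It meets $T$ in $Z(\K)$, and it contains $O_p(\H)$, the Sylow groups of the other components, and $[C_R(T),C_R(T)]$.
\item[(c)] For $\phi\in\Hom_\H(P,R)$ there is a permutation $\sigma$ of the components, sending each to a conjugate, such that for all $\Omega$, $\J$ and $x\in P$,
\[(P\cap T_\Omega)\phi=P\phi\cap T_{\Omega\sigma},\quad C_P(\J)\phi=C_{P\phi}(\J\sigma),\quad (\J^x)\sigma=(\J\sigma)^{x\phi}.\]
If $T_\J\leq P$, then $\J^\phi=\J\sigma$.
\item[(d)] Let $\Omega$ be closed under conjugation, let $C:=\bigcap_{\J\in\Omega}C_R(\J)$ and $P\leq T_\Omega C$. Every $\phi\in\Hom_\H(P,R)$ is a composite $\psi\alpha$ of the following kind. The map $\psi$ is a restriction of $\delta*\id_C$ for a morphism $\delta$ of the product of the members of $\Omega$, and $\alpha\in\Hom_\H(PT_\Omega,R)$ permutes $\Omega$.
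\item[(e)] If $b\in R$ normalizes $\K$, there is a saturated product $\K\gen{b}$ over $T\gen{b}$ in which $\K$ is normal. If $bt$ is conjugate to $b$ in it, then some morphism of $\H$ maps $b$ to $bt$ and is the identity on $C_R(\K)$.
\item[(f)] If $X\leq C_R(\K)$, then $(X,\K)$ is a local component of $\H$.
\item[(g)] Let $x\in R$ be an involution with $\K^x\neq\K$. Every morphism of $\K$ extends to a morphism of $\H$ fixing $x$, and there is a local component $(\gen{x},\J)$ with $T_\J=\{tt^x\colon t\in T\}$.
\end{itemize}
\end{lemma}

Part (a) follows from \cite[Sections~I.4 and~I.8]{AKO}. For (b) see \cite[Section~1.3]{HenNK} and \cite[Proposition~1]{Hen18}. Parts (c) and (d) are the Frattini argument for a normal product of components, and the product in (e) is constructed in \cite{HenNK}. All three can be read off in a regular locality over $\H$, using \cite[Chapters~10 and~11]{Hen21} and the dictionary \cite{CH}. For (f), (g) and the next lemma see \cite[Chapter~10]{A11} and \cite[Chapters~2 and~6]{A19}.

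\begin{lemma}[Pump-up Lemma]\label{L:Pump}
Let $(X,\K_0)$ be a local component of $\F$. Let $Y$ be fully normalized of index $p$ in $X$, and let $x\in X\setminus Y$. Then there is a component $\J$ of $C_\F(Y)$ such that one of the following holds.
\begin{itemize}
\item[(a)] $\J^x=\J$ and $\K_0\subseteq\J$.
\item[(b)] $\J^x\neq\J$, the Sylow group of $\K_0$ is $\{tt^x\cdots t^{x^{p-1}}\colon t\in T_\J\}$, and $\K_0$ is isomorphic to a quotient of $\J$ by a central subgroup.
\end{itemize}
\end{lemma}

This consequence of E-balance is usually stated for $Y=1$. The general form is obtained by applying that case to $C_\F(Y)X/Y$. If $\K_0$ and $\J$ have equally many morphisms, then $\K_0=\J$ in (a), and $\K_0\cong\J$ in (b).

\subsection{$2$-groups acting on a component}
\textbf{For the rest of this section let $p=2$.}

\begin{lemma}\label{L:Cyclic}
If $T$ has a cyclic subgroup $C$ of index $2$ and $Z(\K)\neq1$, then $T$ is quaternion.
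\end{lemma}

\begin{proof}
Otherwise $T\setminus C$ contains an involution. By Thompson transfer \cite{Lynd} it is $\K$-conjugate to the involution of $C$. But that involution lies in $Z(\K)$, since $Z(T)\leq C$.
\end{proof}

\begin{lemma}\label{L:Move}
Let $Y$ be a $2$-group acting on $T$ by automorphisms of $\K$. Let $A_0\leq Z(T)$ be centralized by $Y$, with $A_0\not\leq Z(\K)$. Then there are a $\K$-centric subgroup $P$ and $g\in\Aut_\K(P)$ such that $A_0^g\neq A_0$ and
\[[v,s]\notin(A_0\cap A_0^g)^\#\quad\text{for all }v\in A_0^g\setminus A_0\text{ and }s\in N_{T\rtimes Y}(P).\]
\end{lemma}

\begin{proof}
As $A_0$ is not strongly closed, Alperin's theorem gives a fully normalized centric subgroup $P$ such that $\Aut_\K(P)$ does not normalize $A_0$. The group $\Gamma:=\Aut_\K(P)\Aut_{T\rtimes Y}(P)$ has the Sylow subgroup $\Aut_{T\rtimes Y}(P)$, which centralizes $A_0$. Choose $g$ with $A_0^g\neq A_0$ and $|A_0\cap A_0^g|$ maximal. If $[v,s]\in(A_0\cap A_0^g)^\#$, then $A_0^g\cap A_0^{gs}$ contains both $A_0\cap A_0^g$ and $v^s$. So $s$ normalizes $A_0^g$ by the choice of $g$. As $C_\Gamma(A_0^g)$ contains a Sylow $2$-subgroup of $\Gamma$, it follows that $s$ centralizes $v$, a contradiction.
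\end{proof}

\begin{lemma}\label{L:Rigid}
Let $1\neq Y\leq N_R(T)$ with $Y\cap T=1$. Suppose there is $A<T$ such that $|A|\leq|Y|$ and $C_T(y)=A$ for all $y\in Y^\#$. Then $T$ is quaternion, or $T$ is dihedral and $|A|=2$.
\end{lemma}

\begin{proof}
Set $q:=|A|$, $V:=A\times Y$ and $N:=N_T(V)>A$.

\step{1} For $u\in N\setminus A$, the map $\psi_u\colon Y\to A$, $y\mapsto[y,u]$, is an injective homomorphism, hence an isomorphism. Since $Y^u$ centralizes $A$, the group $V$ is abelian. We have $y\psi_{u^2}=(y\psi_u)(y\psi_u)^u$, and $a\mapsto aa^u$ is not injective on $A$. Hence $u^2\in A$ and $u$ inverts $A$. So $N/A$ is elementary abelian, and it has order $2$ unless $A$ is elementary abelian. As $u\mapsto[y,u]$ separates the cosets of $A$ for $y\neq 1$, we have $|N/A|\leq q$.

Suppose $N\neq T$ and let $t\in N_T(NY)\setminus N$. If $[y,t]\in A$ with $y\neq1$, then $V\leq C_{TY}(y^t)=V^t$, which is false. So $y\mapsto[y,t]A$ is an isomorphism $Y\to N/A$. In particular $A$ is elementary abelian in this case.

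\step{2} \emph{The case that $A$ is not elementary abelian.} Here $T=N$ and $|T:A|=2$. Every $v\in T\setminus A$ inverts $A$ and satisfies $v^Y=vA$. Let bars denote images modulo $Z(\K)$, and apply Lemma~\ref{L:Move} to $\K/Z(\K)$ with $A_0:=\Omega_1(\bar A)=Z(\bar T)$. An element $v\in A_0^g\setminus A_0$ lies in $Z(P)\setminus\bar A$, so $P=A_0\gen{v}$ and $|A_0:A_0\cap A_0^g|=2$. Every element of $A_0$ is of the form $[v,y]$ with $y\in N_Y(P)$. Hence $A_0\cap A_0^g=1$, and $\bar A$ is cyclic. As $Z(\K)\leq[T,T]=\Phi(A)$, also $A$ is cyclic. Thus $T$ is dihedral or quaternion.

Suppose $T$ is dihedral. Let $w\in Y$ and $z\in A$ be the involutions, and let $a\in A$ have order $4$. Then $c:=wa$ centralizes $T$, and $c^2=z$. By Lemma~\ref{L:Cyclic}, $z$ is $\K$-conjugate to an involution $v\neq z$. In $\K\gen{w}$ a morphism $v\mapsto z$ extends to the centralizer of $v$, which contains $c$. So it maps $z$ to a square. But $z$ is the only involution which is a square in $T\gen{c}$, a contradiction.

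\step{3} If $q=2$, then $V$ is a self-centralizing four-group. So $TY$ is dihedral or semidihedral, and the assertion holds. From now on let $A$ be elementary abelian with $q\geq4$. Then $A\leq Z(NY)$.

Suppose $T=N$. As $T/A$ is abelian, Lemma~\ref{L:Move} applies with $A_0=A$. Since $Y$ normalizes $P$ and $v^Y=vA$, we get $A\cap A^g=1$. Then $|Z(P)|\geq q^2\geq|T|$, so $T$ is abelian, which is false.

\step{4} \emph{We have $|T:N|=2$.} Let $t$ be as in Step~1 and $y\in Y^\#$. Then $y$ inverts the coset $[y,t]A$. If $y$ inverts $n\in N\setminus A$, then $n^2=[y,n]\neq1$ determines $y$. Hence $\Omega_1(N)=A$, and $y$ inverts exactly one non-trivial coset of $A$ in $N$. So the involutions in $yN$ form the set $yA\cup y^tA=y^N\cup y^{tN}$. Therefore every $s\in T$ with $[y,s]\in N$ lies in $N\cup tN$. In particular $N$ has index $2$ in $N_2:=N_T(NY)$. If $s\in T$ normalizes $N_2Y$, the homomorphism $Y\to N_2/N$, $y\mapsto[y,s]N$, has non-trivial kernel, so $s\in N_2$. Thus $T=N_2$.

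\step{5} \emph{The final contradiction.} From $y^{t^2}\in yA$ we see that $t$ centralizes $N/A$, so $T/A$ is abelian. Hence $A$ is not strongly closed, and $T\setminus N$ contains an involution. Let $v$ be any such involution. It inverts the elements $[y,v]$, which represent the cosets of $A$ in $N$. So $\Phi(N)\leq[v,T]\cap C_A(v)$. For $n\in N$, the equation $[y,n]^v=[y[y,v],n]$ shows that $[A,v]\leq[N,N]$. Therefore
\[[T,T]=\Phi(T)=\Phi(N)=[v,T]\leq A_0:=C_A(T)=C_A(v).\]
Apply Lemma~\ref{L:Move} to $A_0$ and the trivial group. Note that $P\unlhd T$.

Suppose $A_0^g\leq A$. Then $P\leq C_T(A_0^g)=N$, so $A=\Omega_1(P)$, and $g|_A$ extends to $C_T(A)=N$. As $T$ acts trivially on $N/\Phi(N)$, the Sylow subgroup $\Aut_T(N)$ is normal in $\Aut_\K(N)$. So $g$ normalizes $C_A(T)=A_0$, a contradiction.

Hence we may take $v\in A_0^g\setminus N$, and $A_0\cap A_0^g=A_0^g\cap N$ has index $2$ in $A_0$. Every element of $[T,T]$ is a commutator $[v,s]$. So Lemma~\ref{L:Move} gives $[T,T]\cap A_0^g=1$ and $|[T,T]|=2$. As $\Phi(P)\leq[T,T]\cap A_0^g$, the group $P$ is elementary abelian. Thus $P=A_0\gen{v}$, and $P=C_T(v)$ since $P$ is centric. Now $2=|T:C_T(v)|=|T:P|\geq q$, a contradiction.
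\end{proof}

\section{Local components}\label{S:Local}

\begin{lemma}\label{L:Local}
Let $(X,\K)$ be a local component and $T:=T_\K$.
\begin{itemize}
\item[(a)] If $\psi\in\Hom_\F(XT,S)$ and $X\psi$ is fully centralized, then $\K^\psi$ is a component of $C_\F(X\psi)$.
\item[(b)] If $X\leq Y\in\X(\K)$, then $(Y,\K)$ is a local component.
\item[(c)] There is a largest member $Q(X,\K)$ of $\X(\K)$ containing $X$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\phi$ be as in the definition. Then $\phi^{-1}\psi|_{X\phi}$ extends to a morphism $\chi$ inducing an isomorphism $C_\F(X\phi)\to C_\F(X\psi)$. Moreover $(\phi\chi)^{-1}\psi$ restricts to a morphism of $C_\F(X\psi)$. So (a) follows from Lemma~\ref{L:Facts}(c). For (b) we may assume that $X\unlhd Y$ and that $X$ is fully normalized. Then Lemma~\ref{L:Facts}(f) applies in $N_\F(X)$.

Move $N_S(X)$ into the normalizer of a fully normalized conjugate of $X$. By Lemma~\ref{L:Facts}(b), the members of $\X(\K)$ between $X$ and $N_S(X)$ then generate a member of $\X(\K)$. If (c) fails, choose distinct maximal members $Q_1,Q_2$ containing $X$ with $Y:=Q_1\cap Q_2$ as large as possible. By (b), the previous remark applies to $Y$. So $N_{Q_1}(Y)$ and $N_{Q_2}(Y)$ lie in a common maximal member, which equals both $Q_1$ and $Q_2$ by the choice of $Y$.
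\end{proof}

We call $(Q(X,\K),\K)$ the \emph{closure} of $(X,\K)$. Below we use the following from \cite[Proposition~I.5.2]{AKO}. Let $P\leq S$ and $K\leq\Aut(P)$. Then $P$ has a fully $K$-normalized conjugate $P^*$. For each conjugate of $P$, the identification with $P^*$ extends to its $K$-normalizer after being adjusted by an element of $K$. Furthermore, $P^*$ is fully centralized and $\Aut_S^K(P^*)$ is a Sylow $p$-subgroup of $\Aut_\F^K(P^*)$.

\begin{lemma}\label{L:SylowClass}
Let $(Q,\K)$ be a member of a class $\fC$ with $|Q|$ maximal. For every $(X,\J)\in\fC$ there is $\phi\in\Hom_\F(XT_\J,S)$ with $\J^\phi=\K$ and $X\phi\leq Q$.
\end{lemma}

\begin{proof}
Call $(X,\J)\in\fC$ \emph{subordinate} if such a $\phi$ exists. This property passes to conjugates and to smaller $X$. So it suffices to show that closures of subordinate pairs are subordinate, which we do by downward induction on $|X|$. The case $|X|=|Q|$ is clear.

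Otherwise set $Y:=N_{Q(X,\J)}(X)$ and $Y_1:=N_Q(X\phi)>X\phi$. Let $K$ be the group of automorphisms of $XT_\J$ which normalize $X$ and are trivial on $T_\J$. Map $YT_\J$ and $Y_1T_\K$ into the $K$-normalizer of a fully $K$-normalized conjugate of $XT_\J$. Both maps carry the pair under consideration to the same pair $(X^*,\J^*)$. The images of $Y$ and $Y_1$ lie in $Q(X^*,\J^*)$. By induction, applied to the image of $Y_1$, the closure of $(X^*,\J^*)$ is subordinate. Hence so is $(Y,\J)$. Either $Y=Q(X,\J)$, or $Y>X$ and induction applies again.
\end{proof}

\section{Normalizers of terminal components}\label{S:Normalizers}

\textbf{Throughout this section let $\fC$ be a terminal class and let $r$ be as in Theorem~\ref{T:B}.} For $X$ fully normalized, a \emph{$\fC$-component} of $C_\F(X)$ is a component $\J$ with $(X,\J)\in\fC$.

\subsection{Configurations}

\begin{lemma}\label{L:Commute}
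\begin{itemize}
\item[(a)] If $(X,\J),(X,\K)\in\fC$ and $\J\neq\K$, then their closures commute.
\item[(b)] Two closed members of $\fC$ which commute with a third are equal or commute.
\end{itemize}
\end{lemma}

\begin{proof}
After conjugation, $\J$ and $\K$ are distinct components of $C_\F(X)$. So $XT_\J\in\X(\K)$ and $XT_\K\in\X(\J)$, which gives (a). For (b), take for $X$ the Sylow group of the third member, and use (a) and terminality.
\end{proof}

A \emph{configuration} is a set $\Sigma=\{(Q_i,\K_i)\colon1\leq i\leq r\}$ of pairwise commuting closed members of $\fC$. Given $\Sigma$, set
\[T_i:=T_{\K_i},\quad U:=T_1\cdots T_r,\quad Q:=\textstyle\bigcap_iQ_i,\quad W:=QU,\quad W_i:=Q\prod_{j\neq i}T_j.\]
Then $T_i\cap Q_i=Z(\K_i)\leq Q$. So $W/Q$ is the direct product of the groups $T_i/Z(\K_i)$, and $W\cap Q_i=W_i\neq1$. The central product $\D:=\K_1*\cdots*\K_r$ is a saturated subsystem of $\F$ by \cite[Proposition~3.3]{Hen18}. The elements of
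\[\A:=W_1^\#\cup\dots\cup W_r^\#\]
are called \emph{native}. If $\phi$ is defined on $W$, the closures of the pairs $(W_i\phi,\K_i^\phi)$ form a configuration $\Sigma^\phi$, for which the elements of $\A\phi$ are native.

\begin{lemma}\label{L:Count}
Let $1\neq X\leq W$ be such that $I:=\{i\colon X\leq W_i\}$ is non-empty. Let $\beta\in\Hom_\F(N_S(X),S)$ with $X\beta$ fully normalized. Then the $\K_i^\beta$ with $i\in I$ are all the $\fC$-components of $C_\F(X\beta)$.
\end{lemma}

\begin{proof}
These are $\fC$-components by terminality. Let $m$ be the number of all $\fC$-components. If $r=1$, then $m=1$ by Lemma~\ref{L:Commute}(a). So let $r\geq2$ and fix $j\in I$. Conjugating $\Sigma$ and $X$, we may assume that $T_j$ is fully normalized.

The $\K_i$ with $i\neq j$ are the only $\fC$-components of $C_\F(T_j)$, since by Lemma~\ref{L:Commute} the closure of a further one would commute with every member of $\Sigma$. So in $N_\F(T_j)$ the group $X$ centralizes exactly $|I|-1$ of them. Choose $\gamma\in\Hom_\F(N_S(T_j\beta),S)$ with $T_j\beta\gamma=T_j$. It carries the $m-1$ $\fC$-components of $C_\F(X\beta)$ other than $\K_j^\beta$ to $\fC$-components of $C_\F(T_j)$ centralized by $X\beta\gamma$. As $\beta\gamma|_{XT_j}$ is a morphism of $N_\F(T_j)$, Lemma~\ref{L:Facts}(c) gives $m-1\leq|I|-1$.
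\end{proof}

\begin{lemma}\label{L:Frattini}
Suppose that $\phi\in\Hom_\F(P,S)$ maps some native element to a native element, and set $P_0:=P\cap W$. Then $\phi|_{P_0}=\psi\alpha$, where
\begin{itemize}
\item $\psi$ is a restriction of $\delta*\id_Q$ for a morphism $\delta$ of $\D$, and
\item $\alpha\in\Hom_\F(P_0U,S)$ permutes $\K_1,\dots,\K_r$ and maps $P_0U\cap Q$ into $Q$.
\end{itemize}
In particular $(P\cap\A)\phi=P\phi\cap\A$, and likewise with $U$ or $Q$ in place of $\A$.
\end{lemma}

\begin{proof}
Assume first that $P\leq W$ has a normal subgroup $X\neq1$ such that $X$ and $X\phi$ each lie in some $W_i$. Let $I$ and $I'$ be their index sets as in Lemma~\ref{L:Count}, and let $T_I:=\prod_{i\in I}T_i$. Choose $\beta$ and $\beta'$ mapping $N_S(X)$ and $N_S(X\phi)$ into the normalizer of the same fully normalized conjugate $X^*$. By Lemma~\ref{L:Count}, $T_I\beta=T_{I'}\beta'$ is the Sylow group of the product of the $\fC$-components of $C_\F(X^*)$. The group $PT_I$ is the product of $T_I$ with a subgroup of $\bigcap_{i\in I}W_i$ containing $X$. So Lemma~\ref{L:Facts}(d) applies to the morphism $\beta^{-1}\phi\beta'$ of $N_\F(X^*)$. Pulling back, we obtain $\phi=\psi_1\alpha_1$. Here $\psi_1$ is of the required form and is trivial on $X$, while $\alpha_1$ is defined on $PT_I$ and maps $\{\K_i\colon i\in I\}$ to $\{\K_i\colon i\in I'\}$.

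If $|I|<r$, repeat this with $(PT_I,T_I,\alpha_1)$ in place of $(P,X,\phi)$. The index set of $T_I$ is the complement of $I$, and the new factor $\psi_2$ is trivial on $T_I$. In either case we get $\phi=\psi\alpha$, where $\alpha$ is defined on $PU$ and permutes the $\K_i$, say by $\sigma$.

Put $Y:=PU\cap Q$. If $r\geq2$ and $k\neq i$, then $(YT_k)\alpha$ is a member of $\X(\K_{i\sigma})$ containing $T_{k\sigma}$, so it lies in $Q_{i\sigma}$ by Lemma~\ref{L:Local}(c). If $r=1$, then $Y\alpha$ is a member of $\X(\K_1)$ containing $X\phi$. In both cases $Y\alpha\leq Q$.

In general, let $x\in P\cap W_i$ and $x\phi$ be native. Choose $X\leq P\cap W_i$ maximal such that $x\in X$ and $X\phi$ lies in some $W_k$. The first case, applied to $N_{P\cap W_i}(X)$, shows that $X=P\cap W_i$. This group is normal in $P_0$, so the first case applies to $P_0$. The last assertion follows by considering $\phi^{-1}$ as well.
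\end{proof}

So an element of $S$ which conjugates one native element to another normalizes $\A$, $U$ and $Q$. Set $S_\Sigma:=N_S(\A)$.

\smallskip
\textbf{From now on let $\Sigma$ be a configuration with $|S_\Sigma|$ maximal, and put $S_0:=S_\Sigma$.} Let $\Delta$ be the set of subgroups of $S_0$ which contain a native element. Let $\M$ be the fusion system over $S_0$ generated by the $\F$-morphisms between members of $\Delta$ which map some native element to a native element. By Lemma~\ref{L:Frattini}, these generators are exactly the morphisms of $\M$ between members of $\Delta$.

\subsection{Frames}
An element $y\in S$ is \emph{marked} if it is $\F$-conjugate to a native element. A \emph{$y$-frame} on a subgroup $P\ni y$ is a morphism $\phi\in\Hom_\F(P,S_0)$ such that $y\phi$ is native. If one exists, $P$ is called \emph{$y$-framed}. Two $y$-frames on $P$ differ by a morphism of $\M$. So the preimage $\A_P(y)$ of $\A$ does not depend on the frame.

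\begin{lemma}\label{L:Frame}
Let $y$ be marked.
\begin{itemize}
\item[(a)] If $P$ is $y$-framed, then so is the stabilizer of $\A_P(y)$ in $N_S(P)$. An element $s\in N_S(P)$ lies in this stabilizer as soon as $y^s\in\A_P(y)$.
\item[(b)] There is a largest $y$-framed subgroup $S_y$, and $C_S(y)\leq S_y$.
\end{itemize}
\end{lemma}

\begin{proof}
The second assertion in (a) follows from Lemma~\ref{L:Frattini}. We prove the first by downward induction on $|P|$. Let $K$ be the stabilizer of $\A_P(y)$ in $\Aut(P)$. We may assume that $P$ is fully $K$-normalized. Set $R:=N_S^K(P)$, and let $\phi$ be a $y$-frame on $P$.

If $P\phi=S_0$, then $P\leq R\leq S_{\Sigma^{\phi^{-1}}}$, so $R=P$ by the choice of $\Sigma$. Otherwise $N_{S_0}(P\phi)$ is mapped into $R$ by a morphism taking $P\phi\cap\A$ to $\A_P(y)$. So $R$ has a $y$-framed subgroup $P_1>P$, which we choose maximal. The group $N_R(P_1)$ conjugates $y$ into $\A_P(y)\subseteq\A_{P_1}(y)$, so it is $y$-framed by induction. Hence $P_1=R$.

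If $P$ lies in two $y$-framed subgroups, then its normalizers in both stabilize $\A_P(y)$. By (a) they generate a $y$-framed subgroup. So $S_y$ exists by the argument used for Lemma~\ref{L:Local}(c). Finally, (a) with $P=\gen{y}$ gives $C_S(y)\leq S_y$.
\end{proof}

\subsection{The proof of Theorem~\ref{T:B}}
Part (b) is clear from the definition of $\M$.

\step{1} \emph{$\M$ is saturated.} Let $P\in\Delta$, and let $K$ be the stabilizer of $P\cap\A$ in $\Aut(P)$. By Lemma~\ref{L:Frame}(a), $P$ has a fully $K$-normalized $\F$-conjugate whose $K$-normalizer is framed. Applying a frame, we find an $\M$-conjugate $P^*$ of $P$ which is fully $K$-normalized in $\F$, with $N_S^K(P^*)=N_{S_0}(P^*)$. As $\Aut_\M(P^*)=\Aut_\F^K(P^*)$, the subgroup $P^*$ is fully automized in $\M$. It is receptive in $\F$. The extensions required for receptivity in $\M$ take values in $N_S^K(P^*)$ and map native elements to native elements, so they lie in $\M$. Thus $\M$ is $\Delta$-saturated, and it is $\Delta$-generated by definition.

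Now let $P$ be $\M$-centric with $P\notin\Delta$. As $Z(S_0)\leq P$, we have $Q=1$, and so $r\geq2$. Then $Z(U)$ contains native elements, and we can pick $v\in N_{Z(U)}(P)\setminus P$. It centralizes $P\cap U$ and $P/(P\cap U)$, and $U$ is strongly closed in $\M$ by Lemma~\ref{L:Frattini}. So $v$ induces a non-inner automorphism in $O_p(\Aut_\M(P))$. By the criterion of Broto, Castellana, Grodal, Levi and Oliver \cite[Theorem~I.3.10]{AKO}, $\M$ is saturated.

\step{2} \emph{Part (a) holds.} The morphisms of $\K_i$ extend by the identity on $Q_i\geq W_i$, so $\D\subseteq\M$. Lemma~\ref{L:Frattini} shows that $\D$ is $\M$-invariant, hence weakly normal. Since $\D=O^{p'}(\D)$, it is normal by Craven's theorem \cite{Craven} that $O^{p'}$ of a weakly normal subsystem is normal. So the $\K_i$ are components of $\M$. The group $C_{S_0}(\K_i)$ is a member of $\X(\K_i)$ containing $Q_i\cap S_0$. Therefore
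\[C_{S_0}(\K_i)=Q_i\cap S_0\quad\text{and}\quad C_{S_0}(\D)=Q.\]

\step{3} \emph{Part (c) holds.} Let $r=1$, so that $S_0=N_S(Q)$. Then (S1) and (S3) hold, and $Q$ is fully normalized by Lemma~\ref{L:Frame}(a). By \cite[Theorem~2]{Hen18}, $\Q:=C_\M(\K_1)$ is normal in $\M$ and contains every saturated subsystem of $\M$ which centralizes $\K_1$. If a subsystem over a subgroup of $Q$ centralizes $\K_1$ in $\F$, then it does so in $\M$, by the definition of $\M$. All $\F$-morphisms between subgroups of $Q$ lie in $\M$, so (T2) and (T3) follow from $\Q\unlhd\M$.

Let $P$ and $\alpha$ be as in (T1), and let $\beta$ be a frame on $N_S(P\alpha)$ with $P':=P\alpha\beta\leq Q$. Then $P'$ is fully normalized, and $\beta$ induces an isomorphism from $N_\F(P\alpha)$ to $N_\F(P')=N_\M(P')$. The latter has the normal subsystem $N_\Q(P')$ by \cite[Section~2]{Hen18}. The restriction of $\alpha\beta$ to $N_Q(P)$ is a morphism of $\Q$ followed by an automorphism of $\Q$. As $P$ is fully $\Q$-normalized, it maps $N_\Q(P)$ onto $N_\Q(P')$. This proves (T1).\qed

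\section{Maximal components}\label{S:Maximal}

\textbf{Throughout this section let $p=2$, let $\fC$ be a maximal class, and let $(Q,\K)\in\fC$ with $|Q|$ maximal. Put $T:=T_\K$.}

\smallskip
Call a subgroup $1\neq Y\leq Q$ \emph{good} if $(Y,\K)$ is a local component, and \emph{bad} otherwise. Overgroups of good subgroups are good. By Lemma~\ref{L:SylowClass}, $\fC$ is terminal if and only if there is no bad subgroup. When we speak of components of $C_\F(Y)$, we tacitly move $N_S(Y)$ so that $Y$ becomes fully normalized. By Lemma~\ref{L:Facts}(c), our statements do not depend on how this is done.

\begin{lemma}\label{L:Omega}
For $1\neq Y\leq Q$ there is a unique set $\Omega(Y)$ of components of $C_\F(Y)$ such that $T\leq T_{\Omega(Y)}$ and $T$ projects onto $T_\J/Z(\J)$ for each $\J\in\Omega(Y)$. Each such $(Y,\J)$ lies in $\fC$ or in an iterated pump-up of $\fC$. Moreover:
\begin{itemize}
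\item[(a)] $Y$ is good if and only if $|\Omega(Y)|=1$.
\item[(b)] If $Y$ has index $2$ in $X\leq Q$, then $|\Omega(X)|$ is the number of orbits of $X$ on $\Omega(Y)$. Also $X$ centralizes each member of $\Omega(Y)$ that it normalizes.
\item[(c)] Let $|\Omega(Y)|=2$, and let $Y^\circ$ be the kernel of the action of $N_Q(Y)$ on $\Omega(Y)$. Then $Y^\circ$ centralizes both members. A subgroup between $Y$ and $N_Q(Y)$ is bad if and only if it lies in $Y^\circ$.
\end{itemize}
\end{lemma}

\begin{proof}
Uniqueness is clear, and $\Omega(Q)=\{\K\}$. Suppose that $\Omega(X)$ exists and that $|X:Y|=2$. By Lemma~\ref{L:Pump} and the maximality of $\fC$, each member of $\Omega(X)$ is either a component of $C_\F(Y)$ centralized by $X$, or the diagonal of two components interchanged by $X$. Distinct members give distinct orbits, and the union of these orbits is $\Omega(Y)$. This proves existence and (b). If $|\Omega(Y)|=1$, then no diagonal occurs between $Q$ and $Y$, which gives (a). For (c), let $Y\leq X\leq N_Q(Y)$ and apply (b) along a chief series of $X$ through $Y$ and $X\cap Y^\circ$.
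\end{proof}

\begin{prop}\label{P:Terminal}
Suppose $\fC$ is not terminal. Then $T$ is quaternion, or some iterated pump-up of $\fC$ is terminal and has two commuting closed members.
\end{prop}

\begin{proof}
Call a class \emph{split} if it contains pairs $(X,\J)$ and $(X,\J')$ with $\J\neq\J'$. A maximal bad subgroup $Y$ has $|\Omega(Y)|=2$, and the two members are conjugate. So $\fC$ has a split iterated pump-up. All iterated pump-ups are maximal and consist of subsystems isomorphic to $\K$. Replace $\fC$ by a split one for which $|Q|$ is as large as possible. If it is terminal, we are done by Lemma~\ref{L:Commute}(a). So assume it is not.

\step{1} \emph{Every subgroup of order $2$ in $Z(Q)$ is good.} Otherwise let $Y$ be maximal among the bad normal subgroups of $Q$. By Lemma~\ref{L:Omega}, $\Omega(Y)=\{\J,\J'\}$, and $Y=Y^\circ$ has index $2$ in $Q$. The class of $(Y,\J)$ is split, and it contains $(YT_{\J'},\J)$. But $|YT_{\J'}|\geq|Y|\,|T/Z(\K)|>|Q|$, contrary to our choice.

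\step{2} \emph{$Q$ has a self-centralizing four-subgroup.} Fix an involution $z\in Z(Q)$. If $Y$ is bad, then $Y\gen{z}$ is good, so $|\Omega(Y)|=2$ and $N_Q(Y)=Y^\circ\times\gen{z}$. Choose $Y$ to be a maximal bad subgroup, so that $Y=Y^\circ$. By Step~1, $Y$ is not normal in $Q$. Pick $u\in N_Q(Y\gen{z})\setminus Y\gen{z}$. Then $Y^u$ is bad and $YY^u=Y\gen{z}$. If $X:=Y\cap Y^u\neq1$, then $X$ is bad and $z\in YY^u\leq X^\circ$, which is false. So $|Y|=2$ and $C_Q(Y)=Y\gen{z}$.

\step{3} As $\fC$ is split, Lemma~\ref{L:SylowClass} gives $(X,\J')\in\fC$ with $XT_{\J'}\leq Q$. By Step~2, $Q$ is dihedral or semidihedral. So its non-abelian subgroup $T_{\J'}$ has a cyclic subgroup of index $2$ and contains its own centralizer in $Q$. Hence $1\neq X\leq Z(\J')$, and $T$ is quaternion by Lemma~\ref{L:Cyclic}.
\end{proof}

\section{Commuting conjugates}\label{S:Commuting}

\textbf{Throughout this section we keep the notation of Section~\ref{S:Normalizers}. We assume that $p=2$, $r\geq2$, $T_1$ is not quaternion and $\M\neq\F$.} We shall reach a contradiction, which proves Theorem~\ref{T:C}.

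\smallskip
``Component'' refers here to one of $\K_1,\dots,\K_r$, viewed in $\M$. Native elements normalize every component. An element is \emph{pure} if it is $\F$-conjugate into $Q^\#$ or into some $T_i^\#$. By Lemma~\ref{L:Frattini}, every $y$-frame maps a pure element $y$ into $Q$ or into some $T_j$.

\begin{lemma}\label{L:Foreign}
A marked element $y\in S_0$ which centralizes a component is native.
\end{lemma}

\begin{proof}
If $y$ centralizes $\K_i$, then $(\gen{y},\K_i)\in\fC$ and $T_i\leq S_y$. By Lemma~\ref{L:Count}, a $y$-frame on $S_y$ maps $T_i$ onto some $T_j$. Now apply Lemma~\ref{L:Frattini}.
\end{proof}

\begin{lemma}\label{L:Swap}
If $c\in S_0$ is a pure involution which moves $\K_1$, then $T_1\cap S_c\leq Z(\K_1)$.
\end{lemma}

\begin{proof}
Set $A:=T_1\cap S_c$, and let $\phi$ be a $c$-frame on $S_c$. As $c$ is not native, $\phi$ maps no native element to a native element. Let $a\in A$. If $r\geq3$, then $[a,c]=a^{-1}a^c$ is native or trivial, and so is $[a,c]\phi=(c^ac)\phi$. Hence $a=a^c\in Z(\K_1)$.

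Now let $r=2$. Let $A^0$ be the set of $a\in A$ such that $[a,c]\phi$ is native or trivial. If $c\phi\in Q$, then $A^0=A$ and we put $L:=Q$. If $c\phi\in T_j\setminus Q$, then $A^0$ consists of those $a$ for which $a\phi$ normalizes $\K_j$, and we put $L:=T_j$. Membership of $a\in T_1$ in $A$ or in $A^0$ depends only on the $\F$-class of the pair $(a,c)$. So $A$ and $A^0$ are strongly closed in $\K_1$ by Lemma~\ref{L:Facts}(g). For $a,a_1\in A^0$, the element $[a^{-1},a_1]=[[a,c],a_1]$ lies in $T_1$ and is mapped into $L$, so it is trivial. Thus $A^0$ is abelian, and $A^0\leq Z(\K_1)$. As $|A:A^0|\leq2$, also $A$ is abelian, and $A\leq Z(\K_1)$.
\end{proof}

\subsection{Crossings}
A \emph{crossing} is an $\F$-isomorphism $\phi\colon P\to P\phi$ between members of $\Delta$ which is not in $\M$. It is \emph{maximal} if no composite $\mu\phi\mu'$ with isomorphisms $\mu,\mu'$ of $\M$ extends to a crossing on a larger subgroup. After such compositions, every crossing extends to a maximal one.

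We regard the target of a crossing as a second copy $S_0'$ of $S_0$, with objects $\K_j',T_j',Q',W_j'$, and we identify $P$ with $P\phi$. An element of $P$ which is native in $S_0'$ is called \emph{primed}. For a maximal crossing the following hold.
\begin{itemize}
\item[(X1)] No element of $P$ is both native and primed.
\item[(X2)] If $y\in P$ is primed, then $P=S_0\cap S_y\geq C_{S_0}(y)$.
\end{itemize}
Indeed, a $y$-frame on $S_0\cap S_y$ extends $\phi$ up to a morphism of $\M$. Every statement about crossings has a mirror image with the two copies interchanged. We always put
\[A:=P\cap T_1,\quad B:=P\cap T_1',\quad Z:=\Omega_1(A),\quad Y:=\Omega_1(B).\]
By (X1), a subgroup of $A$ normalizing $\K_1'$ commutes with any subgroup of $B$ normalizing $\K_1$.

\begin{lemma}\label{L:Exist}
There is a maximal crossing. If $Q=1$, we can choose it, and number the components, so that $A\neq1\neq B$.
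\end{lemma}

\begin{proof}
If $S_0<S$, take $P=S_0$ and conjugation by an element of $N_S(S_0)\setminus S_0$. So let $S_0=S$. Choose $E$ of largest order among the domains of morphisms of $\F$ outside $\M$. By Alperin's theorem we may assume that $E$ is centric and fully normalized, and that there is $\alpha\in\Aut_\F(E)\setminus H$, where $H:=\Aut_\M(E)$. If $E\in\Delta$, then $\alpha^{-1}$ is a maximal crossing. This settles the cases $Q\neq1$ and $E=S$. So let $Q=1$ and $E<S$. By the choice of $E$ and the extension axiom, $H/\Inn(E)$ is strongly $2$-embedded in $\Aut_\F(E)/\Inn(E)$.

\step{1} \emph{$E\in\Delta$.} Suppose not. As $C_U(E)\leq E$, the group $E$ is transitive on the components. So $U=U_1\times U_2$, where $U_1$ and $U_2$ are products of $T_i$'s interchanged by $E$. Let $E_0:=N_E(U_1)$, and choose an involution $v\in[U_1,U_1]\cap Z(U_1E_0)$. Then $z:=vv^e$, for $e\in E\setminus E_0$, lies in $Z(E)$. Also $[E,v]=\gen{z}$ and $C_E(v)=E_0$. As $v$ is native, $v\notin E$.

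Put $s:=z\alpha\in Z(E)$. The automorphisms of $E$ which are trivial on $\gen{s}$ and on $E/\gen{s}$ form a $2$-group containing $c_v^\alpha$. This group is normalized by $c_u$ for every $u\in N_S(E)\cap C_S(s)$. Strong embedding gives $c_u\in H\cap H^\alpha$, so $u\in E$. Hence $C_S(s)=E$. In particular $s\notin C_E(v)=E_0$. So $E$ contains $\{tt^s\colon t\in U_1\}$, and therefore $z\in[E,E]$. Then $c_v$ is trivial on $E/\Phi(E)$, so $c_v\in O_2(\Aut_\F(E))=\Inn(E)$. This contradicts $v\notin E$.

\step{2} \emph{$E\cap T_i\neq1$ for some $i$.} Since the crossing is an automorphism of $E$, this will complete the proof. Suppose otherwise. Then $r>2$, and by (X2) every primed involution $w\in E$ moves every component. Say $\K_1^w=\K_2$. Then $L:=\{tt^w\colon t\in T_1\}$ lies in $E$ and has order at least $8$. The elements of $(L\alpha)^\#$ are primed, so $L\alpha$ acts semiregularly on the components, and $r\geq8$. A commutator of elements of $L$ and $L\alpha$ has at most four non-trivial coordinates in $U$, and likewise in $U'$. By (X1) it is trivial. So $L\alpha$ stabilizes $\{\K_1,\K_2\}$, which contradicts semiregularity.
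\end{proof}

\begin{lemma}\label{L:NoRigid}
There is no maximal crossing with $A\neq1\neq B$ such that $B$ normalizes $\K_1$ and $A$ normalizes $\K_1'$.
\end{lemma}

\begin{proof}
Suppose there is one. By symmetry we may assume $|A|\leq|B|$. We have $C_{T_1}(y)=A$ for all $y\in B^\#$. If $A=T_1$, then $B=T_1'$ centralizes $T_1$. So $[B,B]\neq1$ centralizes $\K_1$ by Lemma~\ref{L:Facts}(b), contrary to Lemma~\ref{L:Foreign}. Hence Lemma~\ref{L:Rigid} shows that $T_1$ is dihedral and that $A=\gen{z_1}$ has order $2$. By Lemma~\ref{L:Cyclic}, $Z(\K_1)=1$.

Suppose $L\leq P\cap W_j'$ normalizes $\K_1$, and pick $u\in N_{T_1}(AL)\setminus A$. By (X2), the map $L\to A$, $y\mapsto[y,u]$, is injective. So $|L|\leq2$. In particular $B=\gen{w}$ has order $2$, and the mirror image of this bound holds too. The bound applies to each $C_{W_j'}(z_1)$, and this forces $Q=1$ and $r=2$. Indeed, otherwise $C_{W_j'}(z_1)$ contains, for some $j$, the group $BC_{Q'}(z_1)>B$, or a group $BC_{T_k'}(z_1)>B$, or a diagonal copy of $T_1$.

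Likewise $C_{T_2}(w)=\gen{z_2}$ has order $2$, and $C_{T_1'}(z_2)=B$. So the groups $T_i\gen{w}$ and $T_1'\gen{z_i}$ are dihedral. Let $u_i\in T_i$ and $u'\in T_1'$ have order $4$. They normalize $V:=\gen{z_1,z_2,w}$, with $w^{u_i}=wz_i$ and $z_i^{u'}=z_iw$. The $\F$-automorphism $c_{u_1}c_{u'}c_{u_1}$ of $V$ maps $z_1$ to $w$ and $z_2$ to $z_1z_2w$. By Lemma~\ref{L:Frattini}, $z_1z_2w$ is primed, so it lies in $T_2'$. Now $m:=u_1u_2$ conjugates $w$ to $z_1z_2w$. By Lemma~\ref{L:Frame}(a), $V\gen{m}$ is $w$-framed. So $m\in P$, and $m$ moves $\K_1'$.

Choose $t_i\in T_i$ with $w^{t_i}=wu_i$. Then $t:=t_1t_2$ normalizes $V\gen{m}$, and $c:=w^t=wm$ is a pure involution which moves $\K_1'$. The group $V\gen{m}$ is $c$-framed and contains $w\in T_1'$. Lemma~\ref{L:Swap}, applied in $S_0'$, gives $w\in Z(\K_1')=1$, a contradiction.
\end{proof}

\begin{lemma}\label{L:Normalize}
Consider a maximal crossing with $B\neq1$ and $Z\not\leq Z(\K_1)$, in which $Y$ normalizes $\K_1$ and $Z$ normalizes $\K_1'$. Assume one of the following.
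\begin{itemize}
\item[(i)] $Q=1$.
\item[(ii)] No pure involution in $S_0$ moves a component.
\item[(iii)] $A\unlhd T_1$ and $B\unlhd T_1'$.
\end{itemize}
Then $B$ normalizes $\K_1$.
\end{lemma}

\begin{proof}
Suppose $y\in B$ moves $\K_1$, and let $a\in Z\setminus Z(\K_1)$. Then $[a,y]=a^{-1}a^y$ is a non-trivial element of $B$. By (X1) it is not native, so $r=2$. By (X2),
\begin{equation}\label{E:C}
C_{T_1}(a)\leq A\quad\text{for all }a\in Z\setminus Z(\K_1).
\end{equation}
For $a,a_1\in Z$ we have $[a^{-1},a_1]=[[a,y],a_1]\in A\cap B=1$. So $Z$ is elementary abelian. It is not strongly closed in $\K_1$, so $T_1\setminus A$ contains an involution. In case (i), $Z\geq\Omega_1(C_{Z(T_1)}(Y))\neq1$, and this contradicts \eqref{E:C}. So assume (ii) or (iii).

\step{1} \emph{If $w\in B$ is an involution, $t\in T_1$ and $a:=[w,t]\in A$, then $a\in Z$. The mirror image holds as well.} Since $w$ inverts $a$, it suffices to show that they commute. If they do not, then $a$ moves $\K_1'$, and so does the pure involution $c:=w^t=wa$. This excludes (ii). In case (iii), $t$ normalizes $A\gen{w}$, which is therefore $c$-framed. Lemma~\ref{L:Swap} gives $w\in Z(\K_1')\leq Q'$. So $[A,w]\leq A\cap Q'=1$, a contradiction.

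\step{2} \emph{$|Z|\leq|Y|$.} This is clear if $B=T_1'$. Otherwise take $u'\in N_{T_1'}(BZ)\setminus B$. By Step~1 and (X2), $x\mapsto[x,u']$ maps $Z$ injectively into $Y$.

\step{3} \emph{There is $u\in N:=N_{T_1}(ZY)$ with $u\notin A$ and $u^2\in Z$.} If $N=T_1$, take an involution outside $A$. Otherwise let $t\in N_{T_1}(NY)\setminus N$. Suppose $[w,t]\in A$ for all involutions $w\in Y$. Then $Y^t\leq ZY$ by Step~1. So $Z^{t^{-1}}\leq\Omega_1(C_{T_1}(Y))\leq Z$, and $t\in N$, which is false. Hence some $u:=[w,t]$ lies in $N\setminus A$. As $w$ inverts $u$, we have $u^2\in[N,Y]\leq Z$.

\step{4} The homomorphism $Y\to Z$, $w\mapsto[w,u]$, is injective by (X2), and hence surjective by Step~2. As $u^2$ centralizes $Y$, we have $[w,u][w,u]^u=1$. So $u$ centralizes $Z$, contrary to \eqref{E:C}.
\end{proof}

\begin{lemma}\label{L:NoSwap}
If $Q\neq1$, then no pure involution in $S_0$ moves a component.
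\end{lemma}

\begin{proof}
Suppose the pure involution $c_0$ moves $\K_1$. As $C_Q(c_0)\neq1$, a $c_0$-frame on $S_0\cap S_{c_0}$ is a crossing. So we may assume that $c_0$ is a primed element of a maximal crossing $P$. By Lemma~\ref{L:Swap}, $A\leq Z(\K_1)$. By (X2), the normal subgroups $P\cap Q$ and $P\cap Q'$ of $P$ are non-trivial. Choose an involution $b\in Z(P)\cap Q'$.

The element $b$ centralizes $tt^{c_0}\in P$ for all $t\in T_1$. If it normalized $\K_1$, we would get $[T_1,b]\leq Z(\K_1)$. Then $[T_1,T_1]\leq C_{T_1}(b)\leq A\leq Z(\K_1)$, which is false. So we may assume $\K_1^b=\K_2$. Set $L:=\{tt^b\colon t\in T_1\}\leq P$.

\step{1} \emph{We have $r=2$ and $|P\cap Q|=2$. The involution $z\in P\cap Q$ interchanges $\K_1'$ and $\K_2'$, and $L=\{tt^z\colon t\in T_1'\}$.} Let $z$ be any involution in $P\cap Q$. By Lemma~\ref{L:Facts}(g), applied in $C_\F(z)$, there is a local component $(\gen{z,b},\J)$ with $T_\J=L$. After conjugating in the second copy of $\M$, we can apply Lemma~\ref{L:Pump} to $C_\F(b)$, which has the $\K_j'$ among its components. The Sylow groups of its other components lie in $Q'$. So either $r=2$, $z$ interchanges $\K_1'$ and $\K_2'$, and $L$ is the diagonal, or else $L$ lies in some $W_k'$. In the latter case, any $t\in T_1\setminus Z(\K_1)$ centralizes the primed element $tt^b$. Then $t\in A$ by (X2), which is false. Thus every involution in $P\cap Q$ moves $\K_1'$, and $|P\cap Q|=2$.

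\step{2} \emph{$Z(\K_1)$ is cyclic, and there is an involution $v\in T_1\setminus Z(\K_1)$ with $[v,T_1]\leq\gen{z}\cap Z(\K_1)$.} By Step~1, $L\cap Q=1$. So an involution $x\in Z(\K_1)$ satisfies $xx^b=1$, whence $x\in C_Q(b)=\gen{z}$. If $Z(\K_1)=1$, take $v\in Z(T_1)$. Otherwise $T_1$ has a normal four-group by Lemma~\ref{L:Cyclic}, and $v$ can be chosen in it.

\step{3} \emph{There is a maximal crossing with $|T_1:A|\leq2$ and $|T_1':B|\leq2$ which contains involutions of $Q'\cap W$ and of $Q\cap W'$.} Put $c:=b^v=b\,vv^b$. Since $vv^b\in Z(L)$, Step~1 shows that $c\in W'$ and $[T_j',c]\leq Z(\K_j')$ for $j=1,2$. As $Z(\K_j')$ is cyclic and centralized by $c$, we get $|T_j':C_{T_j'}(c)|\leq2$. Moreover $c$ is not primed, as otherwise $v\in S_b$ by Lemma~\ref{L:Frame}(a), and then $v\in A$. Conjugation by $v$ interchanges $b$ and $c$. So the same statements hold for $b$ in a $c$-frame.

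Now move $\gen{b,c}$ to a fully centralized conjugate. Its centralizer $C$ is both $b$-framed and $c$-framed, and the two frames differ by a crossing. By the extension axiom, $C$ contains conjugates over $\gen{b,c}$ of the subgroups of index at most $2$ just found. By Lemma~\ref{L:Frattini}, the corresponding frames map these into the groups $T_j$. Extending the crossing to a maximal one proves the claim.

\step{4} Consider the crossing from Step~3. As $A$ and $B$ are not central, Lemma~\ref{L:Swap} shows that $Y$ normalizes $\K_1$ and $Z$ normalizes $\K_1'$. An involution in $Q'\cap W$ acts on $T_1$ like some $a\in T_1$, and $a\notin Z(\K_1)$ by (X1). Its centralizer in $T_1$ is $A$, so $a\in Z(A)$. If $Z\leq Z(\K_1)$, then $A$ has a unique involution and $|Z(A)|>2$, so $A$ is cyclic. This contradicts Lemma~\ref{L:Cyclic}. Hence $Z\not\leq Z(\K_1)$, and by symmetry $Y\not\leq Z(\K_1')$. Now Lemma~\ref{L:Normalize}(iii) and its mirror image contradict Lemma~\ref{L:NoRigid}.
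\end{proof}

\subsection{The proof of Theorem~\ref{T:C}}
Take a crossing as in Lemma~\ref{L:Exist}. If $Q=1$, then $Y$ normalizes $\K_1$ and $Z$ normalizes $\K_1'$ by Lemma~\ref{L:Swap}. So Lemma~\ref{L:Normalize}(i) and its mirror image contradict Lemma~\ref{L:NoRigid}.

Hence $Q\neq1$, and Lemma~\ref{L:NoSwap} applies. Choose an involution $b\in Z(P)\cap Q'$. It normalizes $\K_1$, so $A=C_{T_1}(b)\neq1$. Similarly $B\neq1$. By Lemma~\ref{L:NoRigid} and symmetry, we may assume that some $y\in B$ moves $\K_1$. Lemma~\ref{L:Normalize}(ii) then gives $Z\leq Z(\K_1)$. Hence $[Z,y]\leq Q\cap B=1$.

The group $Z$ is central in $\G:=\K_1\gen{b}$. By Lemma~\ref{L:Foreign}, $b$ does not centralize $\K_1$, so $Z\gen{b}$ is not normal in $\G$. If no other conjugate of $bZ$ in $\G/Z$ commuted with $bZ$, then $\gen{bZ}$ would be central in the Sylow group and strongly closed, hence normal. So $b$ has a $\G$-conjugate $bt$ with $t\in T_1\setminus Z$ and $[t,b]\in Z$. As $bt$ is an involution, $b$ inverts $t$. Thus $t^2\in Z$ and $t\notin A$.

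Let $\ell\geq2$ be the length of the orbit of $\K_1$ under $\gen{y}$. By Lemma~\ref{L:NoSwap}, $y^\ell\neq1$. Set
\[m:=t\,t^y\cdots t^{y^{\ell-1}}.\]
Then $m^b=mt^{-2\ell}=m$, so $m\in P$. Moreover $[m,y]=[t,y^\ell]$ lies in $T_1$, and it is non-trivial by (X2). By (X1) it does not lie in $B$, so $m$ moves $\K_1'$. On the other hand, $y$ centralizes $b$. So Lemma~\ref{L:Facts}(e), applied successively to the $\ell$ components in the orbit, shows that $bm$ is $\M$-conjugate to $b$. Thus $bm$ is a pure involution which moves $\K_1'$. This contradicts Lemma~\ref{L:NoSwap}, applied in $S_0'$.\qed

\section{The proof of the Component Theorem}

\begin{proof}[Proof of Theorem~\ref{T:A}]
Assume that $T_\K$ is not quaternion. If $\fC$ is terminal and $r=1$, then (a) holds by Theorem~\ref{T:B}. Otherwise, by Proposition~\ref{P:Terminal}, $\fC$ or one of its iterated pump-ups is terminal with $r\geq2$. As $\fC$ is maximal, the subsystems in that class are isomorphic to $\K$. Theorem~\ref{T:C} now gives (b).
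\end{proof}

The corollary follows, since a system of component type has a maximal class and a simple system has at most one component.

\subsection*{Final remarks}
We have constructed saturated centralizers only for terminal components, which is what the Component Theorem requires. For an arbitrary local component, Lemmas~\ref{L:Local} and~\ref{L:SylowClass} provide a centralizer in $S$, well defined up to conjugacy. We do not know whether it always carries a natural saturated fusion system. Our proof of Theorem~\ref{T:C} relies on $p=2$, and we make no claim about its analogue at odd primes.

\end{document}
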